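# Extremals for the singular Trudinger–Moser inequality in $\mathbb R^N$: a short proof by a gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yang proved by blow-up analysis that the singular Trudinger–Moser inequality in $\mathbb R^N$ has extremal functions, up to and including the critical exponent. We give an elementary proof for all $N\ge2$ at once. Hölder's inequality and a Pohozaev-type inequality yield a pointwise gradient estimate for radially decreasing critical points with at most critical energy. This estimate bounds the subcritical maximizers uniformly, and dominated convergence finishes the proof. The critical inequality itself is obtained along the way.

## 1. Introduction

Let $N\ge 2$ and let $\omega$ be the area of the unit sphere in $\mathbb R^N$. Put
$$
q=\frac N{N-1},\qquad \alpha_N=N\omega^{1/(N-1)},\qquad \Phi(s)=\sum_{k\ge N-1}\frac{s^k}{k!},\qquad
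\|u\|_{1,\tau}^N=\int_{\mathbb R^N}\big(|\nabla u|^N+\tau|u|^N\big)\,dx .
$$

**Theorem.** *Let $\tau>0$, $0<\beta<1$ and $0<\gamma\le1-\beta$. Then*
$$
\sup_{u\in W^{1,N}(\mathbb R^N),\ \|u\|_{1,\tau}\le1}\ \int_{\mathbb R^N}\frac{\Phi(\alpha_N\gamma|u|^q)}{|x|^{N\beta}}\,dx
$$
*is finite. It is attained by a nonnegative, radially symmetric, decreasing function $u\in C^1(\mathbb R^N\setminus\{0\})\cap C^0(\mathbb R^N)\cap W^{1,N}(\mathbb R^N)$ with $\|u\|_{1,\tau}=1$.*

Finiteness is due to Adimurthi and Yang [2]. Attainment is due to Li and Yang [8, Theorems 1 and 2]. The hard case is the critical one, $\gamma=1-\beta$.

### Previous proofs

The proofs of critical attainment known to me follow the scheme of Carleson and Chang [4]. One bounds the functional sharply along concentrating sequences, and then constructs a test function that exceeds the bound.

- Li and Yang [8], following Li and Ruf [9], use blow-up analysis. They need quasilinear regularity theory, the limiting bubble, the Green function of $-\Delta_NG+\tau G^{N-1}=\delta_0$, the Carleson–Chang estimate and a test-function expansion.
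- Nguyen [13] gave the simplest proof I know of. It avoids blow-up analysis, and also covers other nonlinearities and $\beta=0$. It uses the inequality of [2], a concentration–compactness principle, the Carleson–Chang lemma and the asymptotics of the Green function. It computes the exact concentration level and shows that the supremum exceeds it.
- Guo and Liu [5] recently treated anisotropic norms and more general constraints, again by blow-up analysis and test functions built from a Green function.

Two other approaches are known for Moser's inequality on a ball. Mancini and Martinazzi [11] show, for $N=2$, that critical points of large height have supercritical energy. They do this by a high-order expansion around the bubble. Li and Sun [7] use a dual variational principle, in which the concentration level is again computed and then exceeded.

### What is new

The new ingredient is the gradient estimate of Proposition 3. It holds for every nonnegative radially decreasing solution of the Euler–Lagrange equation with at most critical energy, and its constant does not depend on the Lagrange multiplier. It implies a uniform $L^\infty$ bound for these solutions (Corollary 4).

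This estimate replaces both halves of the Carleson–Chang scheme. The proof has no concentration level, test function, bubble or Green function. It uses no elliptic regularity theory and no Trudinger–Moser inequality. Beyond basic real analysis, the only result quoted is the following.

**Symmetrization** (Pólya–Szegő and Hardy–Littlewood; see [3] and [10, Chapter 3]). *Replacing $u\in W^{1,N}(\mathbb R^N)$ by the symmetric decreasing rearrangement of $|u|$ preserves $\|u\|_N$ and does not increase $\|\nabla u\|_N$. It does not decrease $\int F(|u|)\,|x|^{-N\beta}dx$ if $F$ is continuous and increasing with $F(0)=0$.*

Three ideas are borrowed. The logarithmic change of variables is Moser's [12], adapted to the weight as in [1, 13]. The plan of bounding critical points using only their equation and their energy is that of [11]. Inequality (8) below is a one-sided radial form of Pohozaev's identity [14]; for related inequalities for the $N$-Laplacian, see [6].

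## 2. The one-dimensional problem

Put
$$
\nu=N(1-\beta),\qquad \rho=\nu\tau^{-1/N},\qquad \kappa=\frac1{1-\beta}>1,\qquad m=\Big(\frac{\gamma}{1-\beta}\Big)^{N-1}\in(0,1].
$$
To a radial function $u$ associate $w(t)=(\alpha_N\gamma)^{1/q}u(x)$, where $|x|=\rho e^{-t/\nu}$. Define
$$
E(w)=\int_{\mathbb R}\big(|w'|^N+e^{-\kappa t}|w|^N\big)\,dt,\qquad
J(w)=\int_{\mathbb R}\Phi(|w|^q)\,e^{-t}\,dt .
$$
Since $(\alpha_N\gamma)^{N-1}=m\,\omega\nu^{N-1}$, polar coordinates give
$$
E(w)=m\|u\|_{1,\tau}^N,\qquad
\int_{\mathbb R^N}\frac{\Phi(\alpha_N\gamma|u|^q)}{|x|^{N\beta}}\,dx=\frac{\omega\rho^\nu}{\nu}\,J(w).
$$
Radial functions in $W^{1,N}(\mathbb R^N)$ correspond exactly to locally absolutely continuous $w$ with $E(w)<\infty$. So we study
$$
S(m)=\sup\{J(w):E(w)\le m\},\qquad 0<m\le1 .
$$
By symmetrization, the supremum in the Theorem equals $\omega\rho^\nu S(m)/\nu$, and $S(m)$ has a maximizing sequence in
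$$
K=\{w:\ w\ge0,\ w\text{ nondecreasing},\ E(w)\le1\}.
$$

From now on, $C$ denotes constants that depend only on $N$ and $\kappa$.

Let $w\in K$. By monotonicity,
$$
\frac{e^{-\kappa t}}{\kappa}\,w(t)^N\le\int_t^\infty e^{-\kappa s}w^N\,ds\le1-\|w'\|_N^N\qquad(t\in\mathbb R). \tag{1}
$$
In particular $w(0)\le\kappa^{1/N}$, and Hölder's inequality gives
$$
w(t)\le\kappa^{1/N}+\|w'\|_N\,t^{1/q}\qquad(t\ge0). \tag{2}
$$
If $0<\sigma<1$, then $\sigma^q<\sigma$. Hence there is $B=B(N,\kappa,\sigma)$ such that
$$
\|w'\|_N\le\sigma\quad\Longrightarrow\quad w(t)^q\le\sigma t+B\ \text{ for all }t\ge0. \tag{3}
$$

**Lemma 1.** *Let $w_n\in K$ satisfy $w_n(t)^q\le\sigma t+B$ for $t\ge0$, with $\sigma<1$ and $B$ independent of $n$. Then, along a subsequence, $w_n\to w\in K$ locally uniformly, $E(w)\le\liminf E(w_n)$, and $J(w_n)\to J(w)<\infty$.*

*Proof.* The $w_n$ are locally bounded by (1), and $|w_n(t)-w_n(s)|\le|t-s|^{1/q}$. So along a subsequence $w_n\to w$ locally uniformly and $w_n'\rightharpoonup w'$ in $L^N$. Weak lower semicontinuity and Fatou's lemma give the bound on $E(w)$.

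For $t\ge0$, the integrand of $J(w_n)$ is at most $e^{B-(1-\sigma)t}$. For $t\le0$ it is at most $Ce^{(\kappa-1)t}$, by (1) and $\Phi(s)\le s^{N-1}e^s$. Dominated convergence applies. ∎

Call $w\in K$ a **solution** if $w$ and $p=(w')^{N-1}$ are of class $C^1$ and, for some $\lambda>0$,
$$
-p'+e^{-\kappa t}w^{N-1}=w^{q-1}f,\qquad\text{where } f=\lambda\,\Phi'(w^q)\,e^{-t}. \tag{4}
$$
Note that $w'=p^{q-1}$, and that $p^q=(w')^N$ is integrable on $\mathbb R$.

**Lemma 2.** *Let $0<m\le1$. If $S(m)$ is finite and attained by $w\in K$, then $E(w)=m$ and $w$ is a solution.*

*Proof.* Since $S(m)>0$, we have $w\not\equiv0$. Then $J(cw)>J(w)$ for $c>1$, so $E(w)=m$.

The first variations at $w$ in directions $\varphi\in C_c^\infty(\mathbb R)$ are
$$
dE(\varphi)=N\int\big(p\varphi'+e^{-\kappa t}w^{N-1}\varphi\big)\,dt,\qquad
dJ(\varphi)=q\int w^{q-1}\Phi'(w^q)e^{-t}\varphi\,dt .
$$
They are linearly dependent, since otherwise some $\varphi$ would satisfy $dE(\varphi)<0<dJ(\varphi)$, contradicting maximality. As $dJ\ne0$, equation (4) holds in distributions for some $\lambda\in\mathbb R$. Thus $p'$ is continuous, and $p,w\in C^1$.

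If $\lambda\le0$, then $p'\ge e^{-\kappa t}w^{N-1}$. So $p$ is nondecreasing and eventually positive, which contradicts $p\in L^q(\mathbb R)$. ∎

## 3. The gradient estimate

**Proposition 3.** *Every solution $w\in K$ satisfies*
$$
w'(t)^{2N}\le C\,t^{N-2}\,e^{w(t)^q-t}\qquad(t\ge2). \tag{5}
$$

*Proof.* For $t\ge2$ set
$$
M(t)=\int_t^\infty f,\qquad P(t)=\int_t^\infty w^{q-1}f,\qquad \eta(t)=\int_0^t w^qf .
$$
We bound $P^q$ from above and from below. Comparing the two bounds shows that the product $\eta M$ is small, while each of its factors controls $(w')^N$.

**Step 1: Hölder's inequality.** Multiply (4) by $w$ and integrate over $[a,b]$:
$$
\int_a^b w^qf=\int_a^b\big((w')^N+e^{-\kappa s}w^N\big)\,ds+(pw)(a)-(pw)(b)\le1+(pw)(a).
$$
The function $pw\le (w')^N+w^N$ is integrable on $(-\infty,0)$. So $(pw)(a)\to0$ along some sequence $a\to-\infty$, and
$$
\int_{\mathbb R}w^qf\le1 .
$$
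In particular $M$ is finite, because $f\le w^qf+\lambda e^{1-t}$.

Apply Hölder's inequality to $w^{q-1}f=(w^qf)^{1/N}f^{1/q}$ on $[t,\infty)$. Since $\int_t^\infty w^qf\le1-\eta(t)$, we get
$$
P^q\le(1-\eta)^{1/(N-1)}M\le\Big(1-\frac{\eta}{N-1}\Big)M. \tag{6}
$$

**Step 2: a Pohozaev inequality.** By (4), $p(t)\le p(b)+P(t)$ for $b>t$. Since $p\in L^q$, we have $p(b)\to0$ along some sequence $b\to\infty$. Hence
$$
p\le P,\qquad\text{that is,}\qquad w'\le P^{q-1}. \tag{7}
$$
Let $g=\lambda\Phi(w^q)e^{-t}$. Then
$$
g'+g=q\,w'\,w^{q-1}f\le qP^{q-1}w^{q-1}f=-(P^q)' .
$$
Integrate over $[t,b]$, discard the nonnegative terms $g(b)$ and $P(b)^q$, and let $b\to\infty$:
$$
\int_t^\infty g\le g(t)+P(t)^q. \tag{8}
$$
Together, (6) and (8) give
$$
\frac{\eta(t)M(t)}{N-1}\le M(t)-P(t)^q\le g(t)+\int_t^\infty(f-g).
$$
Now $g(t)\le\lambda e^{w(t)^q-t}$. Also $\Phi'(s)-\Phi(s)=s^{N-2}/(N-2)!$, and $w(s)^q\le Cs$ for $s\ge2$ by (2). So $(f-g)(s)\le C\lambda s^{N-2}e^{-s}$ for $s\ge 2$, and therefore
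$$
\eta(t)M(t)\le C\lambda\,t^{N-2}e^{w(t)^q-t}. \tag{9}
$$

**Step 3: each factor controls $(w')^N$.** By (7) and (6),
$$
w'(t)^N\le P(t)^q\le M(t). \tag{10}
$$
For the other factor, put $I=\int_0^t w^Ne^{-s}\,ds$. Since $s\Phi'(s)\ge s^{N-1}/(N-2)!$, we have $\lambda I\le(N-2)!\,\eta(t)$. Restricting the integral $I$ to $[1,2]$ shows that $w(1)^N\le e^2I$.

Choose $\xi\in(0,1)$ with $w'(\xi)=w(1)-w(0)\le w(1)$. By (4), $p'(s)\le e^{-s}w(s)^{N-1}$ for $s\ge0$. Integrate from $\xi$ to $t$ and use Hölder's inequality:
$$
p(t)\le w(1)^{N-1}+\int_0^t w^{N-1}e^{-s}\,ds\le(e^2I)^{1/q}+I^{1/q}.
$$
Hence
$$
w'(t)^N=p(t)^q\le CI\le C\,\eta(t)/\lambda. \tag{11}
$$
Multiply (10) by (11) and use (9). The multiplier $\lambda$ cancels, and (5) follows. ∎

**Corollary 4.** *Every solution $w\in K$ satisfies $w\le C$ on $\mathbb R$.*

*Proof.* By (5), there is $C_0=C_0(N,\kappa)$ such that
$$
w'(t)\le C_0\sqrt t\;e^{(w(t)^q-t)/(2N)}\qquad(t\ge2). \tag{12}
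$$
Fix $A=A(N,\kappa)\ge2$ so large that $\int_A^\infty C_0\sqrt t\,e^{(2^q-t)/(2N)}\,dt<1$.

Suppose first that $w(A)\le1$. Then $w<2$ everywhere. Indeed, if $w(b)=2$, then $b>A$ and $w\le2$ on $[A,b]$, so (12) gives the contradiction $1\le\int_A^b w'<1$.

Suppose now that $w(A)>1$. Then (1) gives $\|w'\|_N\le\sigma$, where $\sigma=(1-e^{-\kappa A}/\kappa)^{1/N}<1$ depends only on $N$ and $\kappa$. By (3) and (12),
$$
w'(t)\le C\sqrt t\,e^{-(1-\sigma)t/(2N)}\qquad(t\ge2).
$$
Since $w(2)\le C$ by (2), integration gives $w\le C$. ∎

## 4. Proof of the Theorem

**The subcritical case $m<1$.** A maximizing sequence in $K$ satisfies $\|w_n'\|_N\le m^{1/N}<1$. By (3) and Lemma 1, $S(m)$ is finite and attained in $K$.

**The critical case $m=1$.** Take $m_n<1$ increasing to $1$, and let $w_n\in K$ attain $S(m_n)$. By Lemma 2 and Corollary 4, $w_n\le C$. By Lemma 1, a subsequence converges to some $w\in K$, and $J(w_n)\to J(w)<\infty$.

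If $E(v)\le1$, then $E(m_n^{1/N}v)\le m_n$. By monotone convergence,
$$
J(v)=\lim_n J(m_n^{1/N}v)\le\lim_n J(w_n)=J(w).
$$
So $S(1)$ is finite and attained by $w$.

**Regularity.** In both cases, Lemma 2 and Corollary 4 show that the maximizer $w$ is $C^1$ and bounded, with $E(w)=m$. The corresponding radial function $u$ is therefore a nonnegative, nonincreasing maximizer in $C^1(\mathbb R^N\setminus\{0\})\cap W^{1,N}(\mathbb R^N)$ with $\|u\|_{1,\tau}=1$. Being bounded and monotone, $w$ has a finite limit at $+\infty$. Hence $u$ extends continuously to the origin. ∎

**Remark.** The maximizer is in fact positive and strictly decreasing, so the Theorem holds with either meaning of "decreasing".

If $w(t_0)=0$, then $p(t_0)=0$, and (4) gives $p(t)\le w(t)^{N-1}e^{-\kappa t_0}/\kappa$ for $t\ge t_0$. Gronwall's inequality then forces $w\equiv0$. Thus $w>0$.

Next, (4) can be written as $p'=w^{N-1}e^{-t}h$, where
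$$
h(t)=e^{-(\kappa-1)t}-\lambda\sum_{k\ge0}\frac{w(t)^{qk}}{(k+N-2)!}
$$
is strictly decreasing. If $p(t_0)=0$, then $p'(t_0)=0$ because $p\ge0$, and so $h(t_0)=0$. Then $p'<0$ on $(t_0,\infty)$, which contradicts $p\ge0$. Thus $w'>0$.
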